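\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Xb}{\mathbb{X}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Inscribed ellipsoids and the gap theorem]{Inscribed ellipsoids and the gap theorem for convex domains}
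\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zimmer's gap theorem: a smoothly bounded convex domain is strongly pseudoconvex as soon as a suitable biholomorphic invariant stays close, near the boundary, to its value on the unit ball.

The proof follows a single quantity, the volume of the largest complex ellipsoid inscribed at a point. It uses the Schwarz lemma, Harnack's inequality, the reflection principle, and elementary convexity. It applies without change to $C^{2,\alpha}$ boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Near the boundary of a strongly pseudoconvex domain, the usual biholomorphic invariants approach the values they take on the unit ball $\Bb \subset \Cb^d$. This paper concerns a quantitative converse.

\begin{question}
If an invariant of a smoothly bounded convex domain is close to that of $\Bb$ near the boundary, must the domain be strongly pseudoconvex?
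\end{question}

Zimmer~\cite{Zgap} showed that the answer is yes for a large class of invariants, with a margin of error independent of the domain. From this he deduced gap theorems for the squeezing function and for the holomorphic sectional curvature of the Bergman metric. Our aim is an elementary proof of his general result, stated as Theorems~\ref{thm:cont} and~\ref{thm:usc} below.

\subsection{The gap theorem}

Write $\Xb_d$ for the set of convex domains in $\Cb^d$ containing no complex affine line, and put $\Xb_{d,0}=\{(\Omega,x) : x \in \Omega \in \Xb_d\}$. Both sets carry the local Hausdorff topology, which is recalled in Section~\ref{sec:convex}.

\begin{definition}
We call $f:\Xb_{d,0} \to \Rb$ \emph{intrinsic} if $f(\Omega',\varphi(x))=f(\Omega,x)$ for every biholomorphism $\varphi:\Omega \to \Omega'$ between members of $\Xb_d$ and every $x \in \Omega$.
\end{definition}

The direct implication is a standard application of Pinchuk's scaling method~\cite{P1991}; compare~\cite[Proposition 1.13]{Zgap}.

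\begin{proposition}[see Section~\ref{sec:direct}]\label{prop:direct}
Let $f:\Xb_{d,0} \to \Rb$ be continuous and intrinsic. If $\Omega \subset \Cb^d$ is a bounded, convex, strongly pseudoconvex domain with $C^2$ boundary, then $f(\Omega,z) \to f(\Bb,0)$ as $z \to \partial\Omega$.
\end{proposition}

The gap theorem has a two-sided and a one-sided form.

\begin{theorem}[Zimmer; see Section~\ref{sec:main}]\label{thm:cont}
Let $f:\Xb_{d,0} \to \Rb$ be continuous and intrinsic. Assume that every $D \in \Xb_d$ with $f(D,\cdot) \equiv f(\Bb,0)$ is biholomorphic to $\Bb$.

Then for each $\alpha \in (0,1]$ there is $\epsilon=\epsilon(d,f,\alpha)>0$ with the following property. If $\Omega \subset \Cb^d$ is a bounded convex domain with $C^{2,\alpha}$ boundary and
\[
\abs{f(\Omega,z)-f(\Bb,0)} \leq \epsilon
\]
off a compact subset of $\Omega$, then $\Omega$ is strongly pseudoconvex, and $f(\Omega,z) \to f(\Bb,0)$ as $z \to \partial \Omega$.
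\end{theorem}

\begin{theorem}[Zimmer; see Section~\ref{sec:main}]\label{thm:usc}
Let $f:\Xb_{d,0} \to \Rb$ be upper semicontinuous and intrinsic. Assume that every $D \in \Xb_d$ with $f(D,\cdot) \geq f(\Bb,0)$ on all of $D$ is biholomorphic to $\Bb$.

Then for each $\alpha \in (0,1]$ there is $\epsilon=\epsilon(d,f,\alpha)>0$ with the following property. If $\Omega \subset \Cb^d$ is a bounded convex domain with $C^{2,\alpha}$ boundary and
\[
f(\Omega,z) \geq f(\Bb,0)-\epsilon
\]
off a compact subset of $\Omega$, then $\Omega$ is strongly pseudoconvex.
\end{theorem}

\begin{remark}
The case $\alpha=1$ contains \cite[Theorems 1.14 and 1.15]{Zgap}, where the boundary is $C^\infty$. The $C^{2,\alpha}$ statements are from~\cite{Zlyap}. An example of Forn{\ae}ss and Wold~\cite{FW} for the squeezing function shows that $C^2$ regularity is not enough in Theorem~\ref{thm:usc}.
\end{remark}

\subsection{Earlier proofs}

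The proof in~\cite{Zgap} separates boundary points of finite and infinite type, rescales at each kind, and shows that the resulting models form a compact family. The polynomial models are distinguished from the ball by a theorem of Coupet and Pinchuk~\cite{CP}, and the others by the failure of Gromov hyperbolicity of their Kobayashi distance.

The simplest earlier proof that we know, and the closest to ours, is Zimmer's second one~\cite{Zlyap}. It avoids the notion of type. Instead it combines Frankel's cocompactness theorem~\cite{F1989} with a growth estimate for convex domains that contain a half plane and are biholomorphic to $\Bb$ \cite[Proposition 2.1]{Zlyap}. That estimate comes from constructing asymptotic Kobayashi geodesics, bounding the distance between them, and comparing with the Lyapunov exponents of complex hyperbolic space. Biswas, Chatterjee, and Sarkar~\cite{BCS} extended this method to strongly convex reference domains. For the squeezing function, Qin~\cite{Qin} recently removed the convexity assumption using Bergman kernels and holomorphic semigroups; his theorem assumes an exact limit and does not give a uniform gap.

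\subsection{Outline of the argument}

For a convex domain $\Omega \subset \Cb^d$ and $x \in \Omega$, define
\[
V_\Omega(x)=\sup\left\{ \abs{\det L} : L \in \GL_d(\Cb), \ x+L\Bb \subset \Omega \right\}.
\]
Up to a constant, this is the square root of the largest volume of a complex ellipsoid in $\Omega$ centered at $x$. It plays three roles.
\begin{enumerate}
\item It detects a degenerate Levi form. At distance $t$ from such a boundary point along the normal, $V_\Omega \geq ct^\beta$ with $\beta<(d+1)/2$.
\item It determines the rescaling. We choose $t$ so that $V_\Omega/t^{\beta}$ is almost minimal, and map the extremal ellipsoid to a unit ball. The rescaled domains have a limit $D \in \Xb_d$ which contains a half plane and satisfies the same kind of bound.
\item It bounds Jacobians. By the Schwarz lemma, the Jacobian determinant of a biholomorphism $D \to \Bb$ would tend to zero along the whole edge of the half plane, and hence vanish on it identically.
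\end{enumerate}
Thus Theorem~\ref{thm:usc} needs only one limit of domains, and no invariant distances, geodesics, or boundary extension theorems.

Several of these ideas have precedents. The plan of reaching a domain with a half plane and the wrong growth exponent is from~\cite{Zlyap}. Normalizing by an extremal ellipsoid goes back to John~\cite{John}; here it replaces Frankel's theorem. Choosing a scale at which a ratio is extremal is a common device in rescaling arguments. Both this device and the Bergman kernel version of (1) appear in~\cite[Section 2]{Qin}. Finally, the fact that the Jacobian of a biholomorphism cannot vanish along the edge of the normal half plane has been used for polynomial models, after extending the map across the boundary by~\cite{CP}; see for instance~\cite{MV}. Our contribution is to carry out all three steps directly with $V_\Omega$.

\subsection{Notations}

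\begin{enumerate}
\item $\Db \subset \Cb$ is the unit disk and $\Hb=\{\zeta \in \Cb : \Real \zeta>0\}$.
\item $e_1,\dots,e_d$ is the standard basis of $\Cb^d$, and we write $z=(z_1,z')$.
\item $\norm{\cdot}$ is the Euclidean norm of a vector or the operator norm of a matrix.
\end{enumerate}

\section{Convex domains and their ellipsoids}\label{sec:convex}

\subsection{Limits of convex domains}

Convex domains $D_n$ converge to a convex domain $D$ in the \emph{local Hausdorff topology} if $\overline{D_n} \cap R\overline{\Bb} \to \overline{D} \cap R\overline{\Bb}$ in the Hausdorff distance for all large $R$. This is equivalent to the following two conditions:
\begin{enumerate}
\item[(H1)] each compact subset of $D$ lies in $D_n$ for all large $n$;
\item[(H2)] each cluster point of a sequence $z_n \in D_n$ lies in $\overline{D}$.
\end{enumerate}
Convergence of pairs means convergence of both the domains and the points. By the Blaschke selection theorem~\cite[Section 1.8]{Sch} and a diagonal argument, any sequence of convex domains containing a common ball has a subsequence converging to a convex domain.

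We also use three elementary properties of a convex domain $D$. An open subset of $\Cb^d$ contained in $\overline{D}$ is contained in $D$. If $x \in D$ and $y \in \overline{D}$, then $[x,y) \subset D$. If $\overline{D}$ contains a real line, then $D$ is invariant under translations parallel to that line.

\subsection{Extremal ellipsoids}

Clearly
\begin{equation}\label{eq:covariant}
V_{L\Omega}(Lx)=\abs{\det L}V_\Omega(x) \quad \text{for } L \in \GL_d(\Cb).
\end{equation}
If $\Omega$ is bounded, then by compactness the supremum defining $V_\Omega(x)$ is attained. We call a maximizing matrix \emph{extremal} for $(\Omega,x)$.

\begin{lemma}\label{lem:john}
Let $D \subset \Cb^d$ be a convex domain and let $p \in D$ satisfy $p+\Bb \subset D$ and $V_D(p)=1$. If $p+\Db w \subset D$, then $\norm{w} \leq 2^d$.
\end{lemma}

\begin{proof}
After a unitary change of coordinates, $w=\norm{w}e_1$. For $z \in \Bb$, the domain $D$ contains the midpoint of $p+z$ and $p+z_1w$, namely
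\[
p+\tfrac{1}{2}\diag(1+\norm{w},1,\dots,1)z.
\]
Hence $2^{-d}(1+\norm{w}) \leq V_D(p)=1$.
\end{proof}

\section{Rescaling at weakly pseudoconvex points}\label{sec:rescaling}

Fix $\alpha \in (0,1]$ and set
\[
\beta=\frac{d}{2}+\frac{1}{2+\alpha}<\frac{d+1}{2}.
\]

\begin{lemma}\label{lem:weak}
Let $\Omega \subset \Cb^d$ be a bounded convex domain with $C^{2,\alpha}$ boundary which is not strongly pseudoconvex. After a translation and a unitary map, $\Omega \subset \{\Real z_1>0\}$ and there is $c>0$ such that, for all small $\delta>0$:
\begin{enumerate}
\item $\zeta e_1 \in \Omega$ whenever $\abs{\zeta-\delta}<\delta$,
\item $V_\Omega(te_1) \geq ct^\beta$ for $0<t \leq \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which $0 \in \partial\Omega$, the inner unit normal at $0$ is $e_1$, and the Levi form at $0$ vanishes on $e_2$. By convexity $\Omega \subset \{\Real z_1>0\}$. Since the boundary is $C^2$, the domain contains a ball $\rho e_1+\rho\Bb$. This gives (1).

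Near $0$ we can write $\Omega$ as $\{\Real z_1>F(\Imaginary z_1,z')\}$, where $F \geq 0$ is $C^{2,\alpha}$ and $F(0)=0$. The function $g(\zeta)=F(0,\zeta,0,\dots,0)$ has a minimum at $\zeta=0$, so its real Hessian there is positive semidefinite. The trace of this Hessian is a multiple of the Levi form on $e_2$, which is zero. So the Hessian vanishes, and $g(\zeta) \leq C\abs{\zeta}^{2+\alpha}$ near $0$ for some $C>0$.

Consequently, for small $t>0$ the domain contains the disks $te_1+r_j\Db e_j$ with
\[
r_1=t, \qquad r_2=(t/C)^{1/(2+\alpha)}, \qquad r_j=\sqrt{\rho t} \quad (3 \leq j \leq d);
\]
for $j \neq 2$ these disks lie in the ball $\rho e_1+\rho\Bb$. Averaging one point from each disk gives $te_1+d^{-1}\diag(r_1,\dots,r_d)\Bb \subset \Omega$. Thus $V_\Omega(te_1) \geq d^{-d}r_1\cdots r_d=ct^\beta$.
\end{proof}

The constant $c$ depends on $\Omega$. By choosing the scale well we can replace it with $1/2$, and this is the source of the uniform gap.

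\begin{proposition}\label{prop:rescale}
Let $\Omega_n \subset \Cb^d$, $n \geq 1$, be bounded convex domains with $C^{2,\alpha}$ boundary, none of them strongly pseudoconvex, and let $K_n \subset \Omega_n$ be compact. Then there are complex affine automorphisms $A_n$ of $\Cb^d$ and a pair $(D,p) \in \Xb_{d,0}$ such that, along a subsequence, $A_n\Omega_n \to D$ and:
\begin{enumerate}
\item $0 \notin D$ and $\Hb p \subset D$,
\item $V_D(sp) \geq s^\beta/2$ for $0<s \leq 1$,
\item each $x \in D$ belongs to $A_n(\Omega_n \setminus K_n)$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Position each $\Omega_n$ as in Lemma~\ref{lem:weak}. Take $\delta_n>0$ so small that the lemma applies and $K_n \subset \{\Real z_1 \geq \delta_n\}$. The function $t \mapsto t^{-\beta}V_{\Omega_n}(te_1)$ has a positive infimum on $(0,\delta_n/n]$. Choose $t_n$ in this interval at which its value is at most twice the infimum. Then
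\[
V_{\Omega_n}(st_ne_1) \geq \tfrac{1}{2}s^\beta\, V_{\Omega_n}(t_ne_1) \quad \text{for } 0<s \leq 1.
\]
Let $L_n$ be extremal for $(\Omega_n,t_ne_1)$, and put
\[
A_n=L_n^{-1}, \qquad D_n=A_n\Omega_n, \qquad p_n=A_n(t_ne_1).
\]
By~\eqref{eq:covariant},
\begin{equation}\label{eq:normalized}
p_n+\Bb \subset D_n, \qquad V_{D_n}(p_n)=1, \qquad V_{D_n}(sp_n) \geq s^\beta/2 \quad (0<s \leq 1).
\end{equation}
In particular Lemma~\ref{lem:john} applies to $(D_n,p_n)$. Since $nt_n \leq \delta_n$, we also have
\begin{equation}\label{eq:disks}
0 \notin D_n, \qquad \zeta p_n \in D_n \text{ whenever } \abs{\zeta-n}<n.
\end{equation}
It follows that $p_n+\Db p_n \subset D_n$, so $\norm{p_n} \leq 2^d$. Hence along a subsequence $p_n \to p$ and $D_n \to D$, where $D$ is a convex domain containing $p+\Bb$.

If $D$ contained a complex line, it would contain a parallel line $p+\Cb w$, where we may take $\norm{w}>2^d$. By (H1) we would have $p_n+\Db w \subset D_n$ for large $n$, contrary to Lemma~\ref{lem:john}. So $D \in \Xb_d$. We now check the three properties.

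(1) By~\eqref{eq:disks}, (H1), and (H2), we have $0 \notin D$ and $\Hb p \subset \overline{D}$. Every point of $\Hb p$ lies on a segment $[p,y)$ with $y \in \Hb p$, so $\Hb p \subset D$.

(2) Fix $s \in (0,1]$ and let $M_n$ be extremal for $(D_n,sp_n)$. Taking midpoints of $sp_n+M_n\Bb$ with the point $(2-s)p_n \in D_n$ gives $p_n+\frac{1}{2}M_n\Bb \subset D_n$. So $\norm{M_n} \leq 2^{d+1}$ by Lemma~\ref{lem:john}. Let $M$ be a cluster point of the $M_n$. Then $\abs{\det M} \geq s^\beta/2$ by~\eqref{eq:normalized}. By (H2) the open set $sp+M\Bb$ lies in $\overline{D}$, and hence in $D$.

(3) Let $x \in D$. By (H1), $L_nx \in \Omega_n$ for large $n$. The inclusion $t_ne_1+L_n\Bb \subset \{\Real z_1>0\}$ implies that $\Real (L_nx)_1 \leq t_n\norm{x}$. This is less than $\delta_n$ once $n>\norm{x}$, and then $L_nx \notin K_n$.
\end{proof}

\section{The limit domain is not a ball}\label{sec:obstruction}

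We use the Schwarz lemma in the following form: every holomorphic map $g:\Bb \to \Bb$ satisfies
\begin{equation}\label{eq:schwarz}
\abs{\det g'(0)} \leq \left(1-\norm{g(0)}^2\right)^{(d+1)/2}.
\end{equation}
Indeed, let $\varphi$ be the standard automorphism of $\Bb$ sending $a=g(0)$ to $0$. Then $\abs{\det \varphi'(a)}=(1-\norm{a}^2)^{-(d+1)/2}$ and $\norm{(\varphi \circ g)'(0)} \leq 1$; see~\cite[Theorems 2.2.2 and 8.1.2]{Rudin}.

\begin{proposition}\label{prop:obstruction}
Let $D \subset \Cb^d$ be a convex domain with $0 \notin D$ and $\Hb p \subset D$ for some $p \in \Cb^d$. Suppose that $\beta<(d+1)/2$ and $V_D(sp) \geq s^\beta/2$ for $0<s \leq 1$. Then $D$ is not biholomorphic to $\Bb$.
\end{proposition}

\begin{proof}
Suppose $\Phi:D \to \Bb$ is a biholomorphism. We may assume that $\Phi(p)=0$. Applying~\eqref{eq:schwarz} to the maps $w \mapsto \Phi(z+Lw)$ with $z+L\Bb \subset D$ gives
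\begin{equation}\label{eq:jacobian}
\abs{\det \Phi'(z)}\,V_D(z) \leq \left(1-\norm{\Phi(z)}^2\right)^{(d+1)/2} \quad \text{for } z \in D.
\end{equation}

Since $D$ is convex and $0 \notin D$, there is a complex linear functional $\ell$ with $\Real \ell>0$ on $D$. As $\Hb p \subset D$, the number $\ell(p)$ is real and positive, so we may take $\ell(p)=1$. The function $u=\Real(\ell \circ \Phi^{-1})$ is positive and pluriharmonic on $\Bb$, with $u(0)=1$. Harnack's inequality on the complex line through $0$ and $w$ yields
\[
u(w) \geq \frac{1-\norm{w}}{1+\norm{w}} \geq \frac{1-\norm{w}^2}{4}.
\]
Taking $w=\Phi(\zeta p)$, we obtain
\begin{equation}\label{eq:harnack}
1-\norm{\Phi(\zeta p)}^2 \leq 4\Real \zeta \quad \text{for } \zeta \in \Hb.
\end{equation}

Now $\overline{D}$ contains the line $i\Rb p$, so $D$ is invariant under translations along it. Hence $V_D(\zeta p)=V_D((\Real \zeta)p)$. By~\eqref{eq:jacobian} and~\eqref{eq:harnack}, the holomorphic function $J(\zeta)=\det \Phi'(\zeta p)$ on $\Hb$ therefore satisfies
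\[
\abs{J(\zeta)} \leq 2^{d+2}(\Real \zeta)^{\frac{d+1}{2}-\beta} \quad \text{for } 0<\Real \zeta \leq 1.
\]
The exponent is positive, so $J$ extends continuously by zero to the imaginary axis. By the reflection principle and the identity theorem, $J \equiv 0$. This is impossible for a biholomorphism.
\end{proof}

\section{The proof of Proposition~\ref{prop:direct}}\label{sec:direct}

This proposition is needed only for the last clause of Theorem~\ref{thm:cont}. We include the usual scaling argument~\cite{P1991} for completeness.

It suffices to show that every sequence $x_n \in \Omega$ tending to a point $\xi \in \partial\Omega$ has a subsequence along which $f(\Omega,x_n) \to f(\Bb,0)$. Let $\xi_n \in \partial\Omega$ be a nearest point to $x_n$ and let $t_n=\norm{x_n-\xi_n}$. Choose unitary maps $U_n$ with $x_n=\xi_n+t_nU_ne_1$, so that $U_ne_1$ is the inner unit normal at $\xi_n$. Passing to a subsequence, we may assume that $U_n$ converges. Put
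\[
T_n(z)=\xi_n+U_n\left(t_nz_1,\sqrt{t_n}\,z'\right).
\]
If $r$ is a $C^2$ defining function for $\Omega$, Taylor's formula at $\xi_n$ gives
\[
\frac{r(T_n(z))}{t_n\norm{\nabla r(\xi_n)}} \longrightarrow -\Real z_1+\Real q(z')+h(z')
\]
locally uniformly on $\Cb^d$. Here $q$ is a holomorphic quadratic form and $h$ is a Hermitian form. The form $h$ is positive definite because it is a positive multiple of the Levi form at $\xi$, and $\Real q+h$ is positive semidefinite because $\Omega$ is convex.

Conditions (H1) and (H2) now show that $T_n^{-1}\Omega$ converges to the convex domain
\[
D=\left\{z : \Real\left(z_1-q(z')\right)>h(z')\right\}.
\]
The map $z \mapsto (z_1-q(z'),z')$, followed by a linear change in $z'$ and the Cayley transform, is a biholomorphism of $D$ onto $\Bb$. In particular $D \in \Xb_d$ by Liouville's theorem. Since $f$ is continuous and intrinsic and $\Bb$ is homogeneous,
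\[
f(\Omega,x_n)=f(T_n^{-1}\Omega,e_1) \longrightarrow f(D,e_1)=f(\Bb,0),
\]
as required. \qed

\section{The proof of Theorems~\ref{thm:cont} and~\ref{thm:usc}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:usc}]
If no $\epsilon$ works, there are bounded convex domains $\Omega_n$ with $C^{2,\alpha}$ boundary, none strongly pseudoconvex, and compact sets $K_n \subset \Omega_n$ such that
\[
f(\Omega_n,\cdot) \geq f(\Bb,0)-1/n \quad \text{on } \Omega_n \setminus K_n.
\]
Take the maps $A_n$, the pair $(D,p)$, and the subsequence given by Proposition~\ref{prop:rescale}. For every $x \in D$, upper semicontinuity, invariance, and part (3) of that proposition give
\[
f(D,x) \geq \limsup_n f(A_n\Omega_n,x)=\limsup_n f(\Omega_n,A_n^{-1}x) \geq f(\Bb,0).
\]
So $D$ is biholomorphic to $\Bb$ by the hypothesis on $f$. In view of parts (1) and (2), this contradicts Proposition~\ref{prop:obstruction}.
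\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The function $-\abs{f-f(\Bb,0)}$ satisfies the hypotheses of Theorem~\ref{thm:usc}. This provides $\epsilon$ and the strong pseudoconvexity of $\Omega$. The boundary limit then follows from Proposition~\ref{prop:direct}.
\end{proof}

\end{document}
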